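\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bO}{\partial\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Harmonic Hardy Spaces on Lipschitz Domains]{Molecules, Duality, and the Failure of Atomic Decomposition for Harmonic Hardy Spaces on Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hardy spaces $H^p(\Omega)$ of harmonic functions on a bounded Lipschitz domain in $\R^n$, $n\geq3$, in the whole range $0<p<1$. Every function in $H^p(\Omega)$ is shown to be a sum of molecules with any prescribed polynomial decay. This is applied to identify the dual of $H^p(\Omega)$ with a H\"older-Zygmund space of harmonic functions outside $\Omega$. In contrast, the atomic decomposition known for $p=1$ does not extend to any $p<1$. For each such $p$ we construct a Lipschitz domain on which it fails, whatever cancellation conditions are imposed on the atoms.
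\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to decide whether the atomic decomposition and the duality theory of Hardy spaces extend to harmonic functions on Lipschitz domains when the index $p$ is smaller than $1$. Duality does extend, and so does the decomposition into molecules. The decomposition into compactly supported atoms does not.

In a half space the theory is classical. The real variable description of $H^p$ is due to Fefferman and Stein \cite{FS}. Coifman \cite{Co} and Latter \cite{L} proved the atomic decomposition for all $0<p\leq1$, and for $p<1$ the dual is a H\"older-Zygmund space \cite{DRS,Wa}. On a simply connected Lipschitz domain in the plane, Kenig \cite{K} used conformal mapping to pass to weighted Hardy spaces, and these also have atomic decompositions for all $0<p\leq1$ \cite{GC}.

Less is known in higher dimensions. Dahlberg \cite{D2} characterized $H^p$ on a Lipschitz domain by the area integral for every $p>0$. The index $p=1$ was studied by Fabes and Kenig \cite{FK} on $C^1$ domains, and by Jerison and Kenig \cite{JK} with harmonic measure in place of surface measure. For surface measure on Lipschitz domains, atomic decompositions and duality were obtained by Dahlberg and Kenig \cite{DK} for $p=1$ and by Kenig and Pipher \cite{KP} for $1<p<2$. Brown \cite{B} solved the Neumann problem with atomic data for $1-\epsilon<p<1$, where $\epsilon$ depends on the domain. To our knowledge, both the existence of an atomic decomposition and the description of the dual have remained open for general $p<1$.

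We need some definitions in order to state our results. Throughout, $n\geq3$, $d=n-1$, and all functions are real valued. Let $\Omega\subset\R^n$ be a bounded Lipschitz domain with surface measure $\sigma$, and let $\delta(X)=\dist(X,\bO)$. For $x\in\bO$ set
\[
Nu(x)=\sup\{|u(X)|:X\in\Omega,\ |X-x|<1000\,\delta(X)\}.
\]
The space $H^p(\Omega)$ consists of the harmonic functions $u$ in $\Omega$ with $\|u\|_{H^p}=\|Nu\|_{L^p(\sigma)}<\infty$. As usual, the aperture does not affect the space. Given $0<p\leq1$ and $M>d/p$, we call a harmonic function $w$ in $\Omega$ a \emph{$(p,M)$-molecule} if
\[
\big\|(1+|\cdot-x_0|/r)^M\,Nw\big\|_{L^2(\sigma)}\leq r^{d/2-d/p}
\]
for some $x_0\in\bO$ and $0<r\leq\diam\Omega$; compare \cite{TW}. By H\"older's inequality, the molecules form a bounded subset of $H^p(\Omega)$. Our first theorem says that they generate it.

\begin{theorem}\label{t:mol}
Let $0<p\leq1$ and $M>d/p$. Every $u\in H^p(\Omega)$ can be written as $u=\sum_j\lambda_jw_j$ in $H^p(\Omega)$, where the $w_j$ are $(p,M)$-molecules and $\sum_j|\lambda_j|^p\leq C\|u\|_{H^p}^p$.
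\end{theorem}

The proof uses only the Ahlfors regularity of $\bO$ and an exterior corkscrew condition, so it also covers bounded chord-arc domains. We cut $u$ along the level sets of $Nu$, an idea that goes back to Calder\'on \cite{Ca} and Wilson \cite{Wi}. Each piece is then made harmonic by a potential whose moments have been cancelled from outside the domain, and these corrections are controlled by a Carleson measure estimate. On the ball, Ivanov and Petrushev \cite{IP} used exterior poles to build frames for $H^p$.

To describe the dual, let $\Gamma$ be the fundamental solution of $\Delta$ that vanishes at infinity, and put
\[
\Omega_-=\R^n\setminus\overline\Omega,\qquad s=s(p)=\frac{n-1}{p}-(n-2).
\]
Thus $s>1$ exactly when $p<1$. Let $\mathcal L^s(\Omega_-)$ be the space of harmonic functions $g$ in $\Omega_-$ that vanish at infinity and satisfy
\[
\|g\|_{\mathcal L^s}=\sup_{\Omega_-}|g|+\sup_{\Omega_-}\delta^{k-s}|\nabla^kg|<\infty,\qquad k=\lfloor s\rfloor+1.
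\]
This is the Hardy-Littlewood form of H\"older-Zygmund regularity of order $s$.

\begin{theorem}\label{t:dual}
Let $0<p<1$. The map that sends $\ell$ to the function $g_\ell(Z)=\ell(\Gamma(\cdot-Z))$ is an isomorphism of $H^p(\Omega)^*$ onto $\mathcal L^s(\Omega_-)$.
\end{theorem}

Pairing interior with exterior solutions is an idea of Grothendieck \cite{G}. The extension used in our proof is a harmonic analogue of Dyn'kin's pseudoanalytic extension \cite{Dy}.

In a half space one turns molecules into atoms by subtracting polynomials, which are the normal derivatives of the harmonic functions of polynomial growth that vanish on the boundary. On a Lipschitz domain these normal derivatives lose all rigidity. Write $X=(x',x_n)$ and $D_\varphi=\{x_n>\varphi(x')\}$. Let $\mathcal Z(D)$ be the space of continuous functions on $\R^n$ that are harmonic in $D$ and vanish outside $D$. Their derivatives on $\partial D$ are always taken from inside $D$.

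\begin{theorem}\label{t:growth}
For every $A>1$ there is a $\Lambda>0$ with the following property. Given $\psi\in C^\infty(\R^{n-1})$, an integer $m\geq1$ and $\epsilon>0$, there are a $\Lambda$-Lipschitz function $\varphi$ that vanishes for $|x'|\leq10m$ and a function $v\in\mathcal Z(D_\varphi)$ such that
\[
v(X)=O(|X|^A)\text{ as }|X|\to\infty,\qquad\|\partial_nv(\cdot,0)-\psi\|_{C^m(|x'|\leq3m)}<\epsilon.
\]
Likewise, for every $\Lambda>0$ this property holds for some $A>1$.
\end{theorem}

This should be compared with the doubling estimates that hold on Dini domains \cite{AE}. The proof passes from one homogeneous harmonic function to another through a family of wedges. Switching between modes is familiar from the counterexamples to unique continuation of Pli\'s \cite{P} and Miller \cite{Mi}, where it is achieved by varying the coefficients of the equation. Here only the boundary moves.

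For $a\in L^2(\sigma)$, let $u_a$ be the harmonic extension of $a$ to $\Omega$. We call $a$ a \emph{$p$-atom} if, for some $x_0\in\bO$ and $r>0$,
\begin{equation}\label{atom}
\supp a\subset\overline{B(x_0,r)},\qquad\|a\|_{L^1(\sigma)}\leq r^{d-d/p},\qquad\|u_a\|_{H^p}\leq1.
\end{equation}
This definition is deliberately generous. Up to a constant, the second condition follows from the usual $L^2$ or $L^\infty$ normalization. The third is what any cancellation condition is meant to guarantee, whether it is expressed through polynomials, harmonic measure, or anything else. We can now state the main result.

\begin{theorem}\label{t:main}
Let $n\geq3$ and $0<p_0<1$. There is a bounded Lipschitz domain $\Omega\subset\R^n$ such that, for every $0<p\leq p_0$, some $u\in H^p(\Omega)$ has no representation
\begin{equation}\label{rep}
u=\sum_j\lambda_ju_{a_j}\quad\text{pointwise in }\Omega,\qquad\sum_j|\lambda_j|<\infty,
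\end{equation}
with $p$-atoms $a_j$. In particular, it has none with $\sum_j|\lambda_j|^p<\infty$. Moreover, given $\Lambda>0$, if $p_0$ is small enough then $\bO$ can be taken smooth outside a piece of a $\Lambda$-Lipschitz graph.
\end{theorem}

So in the class of all Lipschitz domains, the index $p=1$ in \cite{DK} cannot be lowered at all. The Lipschitz constant of our example depends on $p_0$, and we make no claim about $C^1$ domains.

Section 2 collects notation and basic estimates. Theorem \ref{t:mol} is proved in Section 3 and applied in Section 4 to obtain Theorem \ref{t:dual}. Section 5 contains the proof of Theorem \ref{t:growth}, from which we derive Theorem \ref{t:main} in Section 6. The last two sections do not depend on Sections 3 and 4.

\section{Preliminaries}

We write $a\lesssim b$ for an inequality that holds up to a constant depending only on the fixed parameters, and $a\approx b$ when it holds in both directions. A bounded Lipschitz domain satisfies
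\begin{equation}\label{adr}
\sigma(\bO\cap B(x,t))\approx t^d\qquad\text{for }x\in\bO,\ 0<t\leq\diam\Omega.
\end{equation}
It also admits a Borel map $Y\mapsto Y^*$ from $\Omega$ to $\Omega_-$ with
\begin{equation}\label{cork}
|Y-Y^*|\approx\dist(Y^*,\Omega)\approx\delta(Y).
\end{equation}
For $Y\in\Omega$ and $z\in\bO$ put
\[
I(Y)=\bO\cap B(Y,2\delta(Y)),\qquad\gamma(z)=\{Y\in\Omega:z\in I(Y)\}.
\]
Then $\sigma(I(Y))\approx\delta(Y)^d$, and $\delta(Y)\leq|Y-z|<2\delta(Y)$ on $\gamma(z)$. For $f\geq0$, Fubini's theorem gives
\begin{equation}\label{fubini}
\int_\Omega f\,dY\approx\int_{\bO}\int_{\gamma(z)}f\,\delta^{-d}\,dY\,d\sigma(z).
\end{equation}

\begin{proposition}\label{p:basic}
Let $0<p\leq1$, $u\in H^p(\Omega)$, $R>0$ and $Z\in\Omega_-$. Then
\begin{align}
&|u(X)|\lesssim\delta(X)^{-d/p}\|u\|_{H^p},\label{point}\\
&\int_{\Omega\cap\{\delta<R\}}|u|^p\,dY\lesssim R\,\|u\|_{H^p}^p,\label{solid}\\
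&\int_\Omega|u|\,\delta^{s-2}\,dY\lesssim\|u\|_{H^p}\qquad\text{if }p<1,\label{HL}\\
&\|\partial^\alpha\Gamma(\cdot-Z)\|_{H^p}\lesssim\delta(Z)^{s-|\alpha|}\qquad\text{if }|\alpha|>s.\label{pole}
\end{align}
The constants depend on $\Omega$ only through \eqref{adr}. Also, $\|\Gamma(\cdot-Z)\|_{H^p}$ is bounded in $Z$.
\end{proposition}

\begin{proof}
Assume $\|u\|_{H^p}=1$. Since $|u(X)|\leq Nu$ on $I(X)$, we get \eqref{point}, and \eqref{fubini} gives \eqref{solid}. If $p<1$, then $s-1=d/p-d>0$. By \eqref{fubini} and \eqref{point}, the integral in \eqref{HL} is at most a constant times
\[
\int_{\bO}\int_0^\infty\min\big(Nu(z),t^{-d/p}\big)\,t^{s-2}\,dt\,d\sigma(z)\approx\int_{\bO}(Nu)^p\,d\sigma=1.
\]
Finally, $\delta(X)\leq|X-Z|$ for $X\in\Omega$, so $N(\partial^\alpha\Gamma(\cdot-Z))(x)\lesssim|x-Z|^{2-n-|\alpha|}$. Integrating with the help of \eqref{adr} proves the last two assertions.
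\end{proof}

By \eqref{point} and Fatou's lemma, $H^p(\Omega)$ is complete. We use three known results.

First, by Dahlberg's theorem \cite{D1}, the map $a\mapsto u_a$ is an isomorphism of $L^2(\sigma)$ onto $H^2(\Omega)$. In particular it is bounded into $L^2(\Omega)$.

Second, a non-negative subharmonic function $w$ on $B(X,t)$ satisfies
\begin{equation}\label{submean}
w(X)^p\lesssim t^{-n}\int_{B(X,t)}w^p\,dY\qquad\text{for every }p>0.
\end{equation}
This is the Hardy-Littlewood lemma of \cite[Section 9]{FS}, whose proof uses only subharmonicity.

Third, every open set $G\subsetneq\R^n$ has a Whitney partition of unity \cite[Chapter VI]{St}. We take it in the following form. There are points $X_i\in G$, radii $r_i=\dist(X_i,\partial G)/100$, and non-negative $\phi_i\in C_0^\infty(B(X_i,r_i))$ such that $\sum_i\phi_i=1$ on $G$, $|\nabla^j\phi_i|\lesssim r_i^{-j}$, and the balls $B(X_i,4r_i)$ have bounded overlap.

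We close this section with the version of Green's formula needed in Section 6.

\begin{proposition}\label{p:green}
Suppose that $\Omega$ coincides with $\{x_n>0\}$ in an open ball $B$ centered at $0$. Let $\Psi\in W^{1,2}_0(\Omega)$ be smooth up to the boundary in $B$, with $\Delta\Psi\in L^2(\Omega)$, and let $a\in L^2(\sigma)$. If either $a$ or $\Psi$ is supported in a compact subset of $B$, then
\[
-\int_\Omega u_a\,\Delta\Psi\,dX=\int_{B\cap\bO}a\,\partial_n\Psi\,d\sigma.
\]
\end{proposition}

\begin{proof}
By Dahlberg's theorem and density, we may assume that $a$ is the restriction of a Lipschitz function $\tilde a$, and that $\tilde a$ is compactly supported in $B$ if $a$ is. Then $u_a-\tilde a\in W_0^{1,2}(\Omega)$ and $\int\nabla u_a\cdot\nabla\Psi=0$. Hence
\[
\int_\Omega u_a\Delta\Psi=\int_\Omega\big(\nabla\tilde a\cdot\nabla\Psi+\tilde a\,\Delta\Psi\big)=\int_\Omega\dv(\tilde a\nabla\Psi).
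\]
The field $\tilde a\nabla\Psi$ is Lipschitz and supported in $B$, so the divergence theorem applies.
\end{proof}

\section{Molecular Decomposition of Harmonic Hardy Spaces}

This section is devoted to Theorem \ref{t:mol}. We begin by turning a single bounded function into a molecule. Fix an integer $L\geq M+n$, and for $X,Y\in\Omega$ define
\[
K(X,Y)=\Gamma(X-Y)-\sum_{|\alpha|<L}\frac{(Y^*-Y)^\alpha}{\alpha!}\,\partial^\alpha\Gamma(X-Y^*).
\]
The subtracted sum is harmonic in $X\in\Omega$. Use Taylor's theorem when $|X-Y|\geq2|Y-Y^*|$, and otherwise estimate each term by \eqref{cork}. This gives
\begin{equation}\label{kernel}
|K(X,Y)|\lesssim\frac{\mathbf 1_{\{|X-Y|<\delta(Y)/2\}}}{|X-Y|^{n-2}}+\delta(Y)^{2-n}\Big(1+\frac{|X-Y|}{\delta(Y)}\Big)^{-L}.
\end{equation}
For $F\in C^\infty(\Omega)$ with $|\Delta F|\lesssim\delta^{-2-d/p}$, put
\[
\Pi F(X)=F(X)-\int_\Omega K(X,Y)\,\Delta F(Y)\,dY.
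\]
Since $L>n+d/p$, the integral converges absolutely and locally uniformly, and $\Pi F$ is harmonic in $\Omega$. For a non-empty closed set $E\subset\bO$, let
\[
S(E)=\{Y\in\Omega:100\,\delta(Y)\leq\dist(Y,E)\leq200\,\delta(Y)\}.
\]

\begin{lemma}\label{l:piece}
Let $x_0\in\bO$ and $0<r\leq\diam\Omega$. Suppose that $F\in C^\infty(\Omega)$ vanishes outside $B(x_0,4r)$, and that
\[
|F|\leq1,\qquad\delta^2|\Delta F|\leq\delta/r+\mathbf 1_{S(E)}
\]
for some non-empty closed $E\subset\bO$. Then $r^{-d/p}\Pi F$ is a fixed multiple of a $(p,M)$-molecule.
\end{lemma}

\begin{proof}
Write $b=\delta^2|\Delta F|$. The function $F$ and the contribution of the first term of \eqref{kernel} are bounded, and they vanish outside $B(x_0,6r)$. To treat the second term, let $x\in\bO$, $|X-x|<1000\,\delta(X)$ and $Y\in\Omega\cap B(x_0,4r)$. Since $\delta(Y)\leq4r$ and $\delta(X)\leq\delta(Y)+|X-Y|$,
\[
1+\frac{|x-x_0|}{r}\lesssim1+\frac{|x-Y|}{\delta(Y)}\lesssim1+\frac{|X-Y|}{\delta(Y)}.
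\]
Therefore $(1+|x-x_0|/r)^MN(\Pi F)(x)\lesssim\mathbf 1_{B(x_0,Cr)}(x)+T(x)$, where
\[
T(x)=\int_\Omega\frac{b(Y)}{\delta(Y)^n}\Big(1+\frac{|x-Y|}{\delta(Y)}\Big)^{-n}dY.
\]
It remains to prove that $\|T\|_{L^2(\sigma)}\lesssim r^{d/2}$.

We claim that
\begin{equation}\label{carleson}
\int_{\gamma(z)}b\,\delta^{-n}\,dY\lesssim\mathbf 1_{B(x_0,12r)}(z)\qquad\text{for }z\in\bO.
\end{equation}
Only points with $|Y-x_0|<4r$ and $|Y-z|<8r$ contribute. The term $\delta/r$ thus gives at most a constant times $r^{-1}\int_{B(z,8r)}|Y-z|^{1-n}dY\approx1$. If $Y\in\gamma(z)\cap S(E)$, then $|Y-z|\approx\delta(Y)\approx\dist(z,E)$, so the other term also gives a bounded contribution. This proves \eqref{carleson}.

Let $f\geq0$ have norm $1$ in $L^2(\sigma)$, and let $\mathcal M$ be the Hardy-Littlewood maximal operator on $\bO$. Because $n>d$,
\[
\int_{\bO}\Big(1+\frac{|x-Y|}{\delta(Y)}\Big)^{-n}f(x)\,d\sigma(x)\lesssim\delta(Y)^d\inf_{I(Y)}\mathcal Mf\lesssim\int_{I(Y)}\mathcal Mf\,d\sigma.
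\]
By Fubini's theorem and \eqref{carleson},
\[
\int_{\bO}Tf\,d\sigma\lesssim\int_{\bO\cap B(x_0,12r)}\mathcal Mf\,d\sigma\lesssim r^{d/2}.\qedhere
\]
\end{proof}

We next split a general $u$ into pieces to which Lemma \ref{l:piece} applies.

\begin{proof}[Proof of Theorem \ref{t:mol}]
Assume $\|u\|_{H^p}=1$, and let $k_0$ be the least integer with $2^{k_0p}\sigma(\bO)>1$. For $k\geq k_0$ set
\[
O_k=\{Nu>2^k\},\qquad E_k=\bO\setminus O_k,\qquad d_k=\dist(\cdot,E_k).
\]
Each $E_k$ is closed and non-empty. Let $\{\phi_i\}$ be a Whitney partition of unity of $\Omega$, and let $\chi_k$ be the sum of those $\phi_i$ with $d_k(X_i)>150\,\delta(X_i)$. Then $\chi_k=0$ where $d_k\leq100\,\delta$, $\chi_k=1$ where $d_k\geq200\,\delta$, $\chi_{k+1}\leq\chi_k$, and $|\nabla^j\chi_k|\lesssim\delta^{-j}$. We record two facts:
\begin{align}
|u|+\delta|\nabla u|\lesssim2^k\quad&\text{where }d_k\leq200\,\delta,\label{good}\\
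2^k\lesssim\delta^{-d/p}\quad&\text{where }d_k\geq100\,\delta.\label{bad}
\end{align}
In the first case $|u|\leq2^k$ on $B(X,\delta(X)/2)$. In the second, $I(X)\subset O_k$, and $\sigma(O_k)\leq2^{-kp}$.

Let $\{\phi_{k,j}\}_j$ be a Whitney partition of unity of $\R^n\setminus E_k$, with centers $X_{k,j}$ and radii $r_{k,j}$. Define
\[
F_0=(1-\chi_{k_0})u,\qquad F_{k,j}=\phi_{k,j}(\chi_k-\chi_{k+1})u,
\]
and discard the pieces that vanish identically. By \eqref{bad}, the sum $u=F_0+\sum_{k,j}F_{k,j}$ is locally finite in $\Omega$.

On the support of $F_{k,j}$ we have $\delta\leq d_k/100\leq1.01\,r_{k,j}$. Hence there is $x_{k,j}\in\bO$ with $|x_{k,j}-X_{k,j}|<3r_{k,j}$, and $F_{k,j}$ vanishes outside $B(x_{k,j},4r_{k,j})$. Also $r_{k,j}\leq\diam\Omega$. For fixed $k$, the sets $\bO\cap B(x_{k,j},r_{k,j})$ lie in $O_k$ and have bounded overlap, so
\begin{equation}\label{packing}
\sum_jr_{k,j}^d\lesssim\sigma(O_k).
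\end{equation}
Since $\Delta u=0$, every term of $\Delta F_{k,j}$ contains a derivative of a cutoff. Moreover $\delta\approx r_{k,j}$ on $S(E_k)\cap\supp\phi_{k,j}$. Using \eqref{good} with $k+1$ in place of $k$, we obtain
\[
|F_{k,j}|\lesssim2^k,\qquad\delta^2|\Delta F_{k,j}|\lesssim2^k\big(\delta/r_{k,j}+\mathbf 1_{S(E_{k+1})}\big).
\]
By Lemma \ref{l:piece}, $\Pi F_{k,j}$ is $\lambda_{k,j}=C2^kr_{k,j}^{d/p}$ times a molecule. In the same way, with $r=\diam\Omega$ and $E=E_{k_0}$, the function $\Pi F_0$ is a bounded multiple of a molecule. From \eqref{packing},
\[
\sum_{k,j}\lambda_{k,j}^p\lesssim\sum_k2^{kp}\sigma(O_k)\lesssim1,
\]
so $\Pi F_0+\sum\Pi F_{k,j}$ converges in $H^p(\Omega)$.

To identify the sum, note that $|\Delta F_0|+\sum|\Delta F_{k,j}|\lesssim\delta^{-2-d/p}$ by \eqref{bad}, while $\Delta F_0+\sum\Delta F_{k,j}=0$. By dominated convergence the integrals against $K$ add up to zero. The sum is therefore $u$.
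\end{proof}

\section{An Application to Duality}

We now prove Theorem \ref{t:dual}. Theorem \ref{t:mol} enters through the fact that molecules belong to $H^2(\Omega)$, which is therefore dense in $H^p(\Omega)$.

\begin{lemma}\label{l:dense}
The functions $\Gamma(\cdot-Z)$, $Z\in\Omega_-$, span a dense subspace of $H^p(\Omega)$ for $0<p\leq1$.
\end{lemma}

\begin{proof}
By the preceding remark and Dahlberg's theorem, it suffices to prove that their boundary values span a dense subspace of $L^2(\sigma)$. Suppose that $f\in L^2(\sigma)$ is orthogonal to all of them. Then the potential $\Gamma*(f\sigma)\in W^{1,2}_{\rm loc}(\R^n)$ vanishes in $\Omega_-$. Its restriction to $\Omega$ is a harmonic function in $W_0^{1,2}(\Omega)$, so it vanishes too. Hence $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dual}]
Let $\ell\in H^p(\Omega)^*$. The map $Z\mapsto\Gamma(\cdot-Z)$ is smooth from $\Omega_-$ into $C(\overline\Omega)$, so $g_\ell$ is harmonic and vanishes at infinity. Proposition \ref{p:basic} gives $\|g_\ell\|_{\mathcal L^s}\lesssim\|\ell\|$, and Lemma \ref{l:dense} shows that $\ell\mapsto g_\ell$ is injective.

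Conversely, let $\|g\|_{\mathcal L^s}=1$ and fix $1<t<\min(s,2)$. Near $\bO$, integrate the bound for $\nabla^kg$ along the vertical direction of a Lipschitz chart. This yields
\begin{equation}\label{inter}
|\nabla^jg|\lesssim\delta^{t-j}\qquad\text{for }2\leq j\leq k.
\end{equation}
Since $t>1$, both $g$ and $\nabla g$ extend continuously to $\bO$.

Let $\{\phi_i\}$ be a Whitney partition of unity of $\Omega$, and let $\delta_0$ be small compared with the size of the charts. If $\delta(X_i)<\delta_0$, let $T_i$ be the Taylor polynomial of $g$ of degree $k-1$ at $X_i^*$. Otherwise let $T_i=0$. Each $T_i$ is harmonic. Define $G=\sum_i\phi_iT_i$ in $\Omega$ and $G=g$ outside $\Omega$.

If the supports of $\phi_i$ and $\phi_{i'}$ meet, then
\[
|\nabla^j(T_i-T_{i'})|\lesssim\delta^{s-j}\quad\text{on }\supp\phi_i,\qquad j=0,1,2.
\]
This is clear if $\delta(X_i)\geq\delta_0/2$. Otherwise $X_i^*$ and $X_{i'}^*$ are joined in $\Omega_-$ by a curve of length $\lesssim\delta(X_i)$ on which $\delta\approx\delta(X_i)$. The derivative of the Taylor polynomial with respect to its base point involves only $\nabla^kg$, and integrating it along this curve gives the estimate.

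Write $G=T_i+\sum_{i'}\phi_{i'}(T_{i'}-T_i)$ on $\supp\phi_i$. We conclude that
\[
|\Delta G|\lesssim\delta^{s-2}\qquad\text{in }\Omega.
\]
Using \eqref{inter} as well, we find that on $\supp\phi_i$, when $\delta(X_i)<\delta_0$,
\[
|\nabla^2G|\lesssim\delta^{t-2},\qquad|G-g(X_i^*)|+|\nabla G-\nabla g(X_i^*)|\lesssim\delta^{t-1}.
\]
Thus $G$ and $\nabla G$ are continuous across $\bO$, and $\nabla^2G$ is integrable on both sides. So $G\in W^{2,1}_{\rm loc}(\R^n)$, and Liouville's theorem gives $G=\Gamma*(\mathbf 1_\Omega\Delta G)$. By \eqref{HL}, the functional
\[
\ell(u)=\int_\Omega u\,\Delta G\,dX
\]
has norm $\lesssim1$ on $H^p(\Omega)$, and $g_\ell=g$.
\end{proof}

\section{Harmonic Functions of Slow Growth on Lipschitz Domains}

Here we prove Theorem \ref{t:growth}. The first step is to describe how harmonic functions respond to a change of the boundary. For a Lipschitz graph domain $D$ and a continuous function $f$ on $\R^n$ that vanishes at infinity, let $\mathcal H(D,f)$ be the continuous function on $\R^n$ that is harmonic in $D$, equals $f$ outside $D$, and vanishes at infinity. We write $D_{\varphi_m}\to D_\varphi$ when the $\varphi_m$ are uniformly Lipschitz and converge to $\varphi$ locally uniformly.

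\begin{lemma}\label{l:stable}
\emph{(1)} If $D_m\to D$ and $f_m\to f$ uniformly, then $\mathcal H(D_m,f_m)\to\mathcal H(D,f)$ uniformly.

\emph{(2)} Let $D$ and $D'$ be Lipschitz graph domains that agree outside a ball $B$, and let $v\in\mathcal Z(D)$. There is a unique $v[D']\in\mathcal Z(D')$ such that $v[D']-v$ vanishes at infinity. For fixed $B$, if $D_m'\to D'$ and $v_m\to v$ locally uniformly, then $v_m[D'_m]\to v[D']$ locally uniformly.
\end{lemma}

\begin{proof}
For (1), the maximum principle lets us assume that $f_m=f$ has compact support. The solutions are then bounded by $C(1+|X|)^{2-n}$. They are equicontinuous, by the usual barrier argument with uniform exterior cones. Every limit of a subsequence solves the Dirichlet problem in $D$, so it equals $\mathcal H(D,f)$.

For (2), uniqueness follows from the maximum principle. Take $\zeta\in C_0^\infty(\R^n)$ equal to $1$ near $\overline B$, and let
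\[
U=\Gamma*\big(v\Delta\zeta-2\dv(v\nabla\zeta)\big).
\]
This function is continuous, vanishes at infinity, and satisfies $\|U\|_\infty\lesssim\sup_{\supp\zeta}|v|$. In $D'$ we have $\Delta U=\Delta((1-\zeta)v)$. Hence
\[
v[D']=(1-\zeta)v-U+\mathcal H(D',U)
\]
has the required properties, and the continuity follows from (1).
\end{proof}

For $0<\theta<2\pi$, let $\omega_\theta(x')=\cot(\theta/2)|x_1|$ and $W_\theta=D_{\omega_\theta}$. This is a wedge of opening $\theta$, and $W_\pi$ is the upper half space. Choose polar coordinates $(\rho,\vartheta)$ in the $(x_1,x_n)$-plane so that $W_\theta=\{0<\vartheta<\theta\}$. Because $n\geq3$, there is a variable $x_2$ along the edge. For integers $k\geq1$ and $j\geq0$, put $\nu=k\pi/\theta$ and
\[
h^\theta_{k,j}=\mathbf 1_{W_\theta}\,\rho^\nu\sin(\nu\vartheta)\sum_{0\leq l\leq j/2}c_l\,\rho^{2l}x_2^{j-2l},
\]
where $c_0=1$ and $4(l+1)(l+1+\nu)c_{l+1}=-(j-2l)(j-2l-1)c_l$. The recursion makes this function harmonic in $W_\theta$. So $h_{k,j}^\theta\in\mathcal Z(W_\theta)$ is homogeneous of degree $k\pi/\theta+j$, and it depends continuously on $\theta$. We let $\mathcal E_K(\theta)$ denote the span of all homogeneous elements of $\mathcal Z(W_\theta)$ of degree at most $K$.

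Fix $0<\theta_1<\pi\leq\theta_0<2\pi$, an integer $k_0\geq2$, and numbers $A$ and $\Lambda$ such that, with $J=[\theta_1,\theta_0]$,
\begin{equation}\label{param}
\frac{(k_0-1)\pi}{\theta_1}>k_0+1,\qquad A\geq\frac{k_0\pi}{\theta_0},\qquad\Lambda>\max_{\theta\in J}|\cot(\theta/2)|.
\end{equation}
Any $A>1$ can occur: take $k_0=2$, $\theta_1=\pi/4$ and $\theta_0$ near $2\pi$. Any $\Lambda>0$ can also occur: take $\theta_0=\pi$, $\theta_1$ near $\pi$ and $k_0$ large. It is therefore enough to prove the property in Theorem \ref{t:growth} under \eqref{param}.

Call $(\varphi,v)$ \emph{admissible} if $\varphi$ is $\Lambda$-Lipschitz, $\varphi(0)=0$, $v\in\mathcal Z(D_\varphi)$, and $v=O(|X|^A)$ at infinity. No bound is imposed on the constant in the last condition. Admissibility is thus preserved when we dilate the pair or multiply $v$ by a scalar.

For $\theta\in J$ and $h\in\mathcal Z(W_\theta)$, call $(\theta,h)$ \emph{attainable} if there are admissible pairs $(\varphi_m,v_m)$ and angles $\alpha_m\in J$ such that
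\begin{equation}\label{attain}
\begin{gathered}
\alpha_m\to\theta,\qquad\varphi_m=\omega_{\alpha_m}\text{ for }|x'|\leq m,\\
v_m\to h\text{ locally uniformly}.
\end{gathered}
\end{equation}
By a diagonal argument, limits of attainable pairs are attainable. The next lemma is the heart of the construction. It says that a small bump on the boundary corrects finitely many terms of the expansion at the origin exactly.

\begin{lemma}\label{l:control}
Let $(\theta,h)$ be attainable with $h\neq0$, and let $K>0$. Suppose that $\beta_m\in J$, $\beta_m\to\theta$, $h_m\in\mathcal E_K(\beta_m)$, and $h_m\to h$ locally uniformly. Then, along a subsequence, there are admissible pairs $(\tilde\varphi_m,\tilde v_m)$ with $\tilde\varphi_m=\omega_{\beta_m}$ for $|x'|\leq1$ and
\[
|\tilde v_m(X)-h_m(X)|\leq C|X|^K\qquad\text{for }|X|\leq1/4,
\]
where $C$ does not depend on $m$.
\end{lemma}

\begin{proof}
\emph{Step 1: the coefficients.} Let $S=\partial B(0,1/2)$. Choose a basis $\{e_{m,i}\}_i$ of $\mathcal E_K(\beta_m)$ that consists of homogeneous functions and is orthonormal in $L^2(S)$. By homogeneity, subharmonicity of $|e_{m,i}|$ and the exterior cone condition, these functions are uniformly bounded and equicontinuous on $B(0,1)$. In particular their number is bounded. Passing to a subsequence, we may assume that it is a constant $q$, and that $e_{m,i}\to e_i$ uniformly on $S$. The $e_i$ are orthonormal and vanish outside $W_\theta$. Put
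\[
\mathbf c_m(v)=\Big(\int_Sv\,e_{m,i}\,dS\Big)_{i=1}^q,\qquad\mathbf c(v)=\Big(\int_Sv\,e_i\,dS\Big)_{i=1}^q.
\]

\emph{Step 2: the bumps.} The function $h$ continues harmonically across the open faces of $W_\theta$ by reflection. It is not identically zero, so uniqueness for the Cauchy problem gives a ball
\[
V\Subset\{x':x_1>0,\ 2<|x'|<3\}
\]
on which $b(x')=\partial_nh(x',\omega_\theta(x'))$ does not vanish. Let $\Sigma$ be the part of $\partial W_\theta$ above $V$. Fix $\xi\in C_0^\infty(\R)$ equal to $1$ on $[-3\Lambda,3\Lambda]$. We claim that the linear map
\[
\mathcal A\eta=-\mathbf c\big(\mathcal H(W_\theta,\eta(x')b(x')\xi(x_n))\big),\qquad\eta\in C_0^\infty(V),
\]
is onto $\R^q$.

If not, some non-zero combination $e$ of the $e_i$ is orthogonal on $S$ to all these solutions. Let $w$ be the Green potential of $e\,dS$ in $W_\theta$. It is continuous on $\overline{W_\theta}$, vanishes on $\partial W_\theta$, and is harmonic off $S$. On the flat piece $\Sigma$ the Poisson kernel is the normal derivative of the Green function. So Fubini's theorem shows that the normal derivative of $w$ vanishes on $\Sigma$. Hence $w=0$ in the connected set $W_\theta\cap\{|X|>1/2\}$, and then in all of $W_\theta$ by the maximum principle. This forces $e=0$, a contradiction.

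Choose $\eta_1,\dots,\eta_q\in C_0^\infty(V)$ that $\mathcal A$ maps to the standard basis. Write $\eta^t=\sum_it_i\eta_i$ for $t\in\R^q$, so that $\mathcal A\eta^t=t$.

\emph{Step 3: the first variation.} For small $t$, let $D^t=D_{\omega_\theta+\eta^t}$ and $F(t)=\mathbf c(h[D^t])$. Let $\tilde h$ be the harmonic continuation of $h|_{W_\theta}$ across $\Sigma$. Define
\[
f_t(X)=\tilde h\big(x',\omega_\theta(x')+\eta^t(x')\big)\,\xi(x_n),
\]
which vanishes for $x'\notin V$. By uniqueness, $h[D^t]=\tilde h-\mathcal H(D^t,f_t)$ in $D^t$. If $t\to0$ and $t/|t|\to t_0$, then $f_t/|t|\to\eta^{t_0}b\,\xi$ uniformly. Lemma \ref{l:stable}(1) now gives
\[
F(t)=F(0)+t+o(|t|).
\]
Fix $\tau>0$ so small that, for $|t|\leq\tau$,
\begin{equation}\label{tau}
|F(t)-F(0)-t|\leq\tau/2,\qquad\|\nabla\eta^t\|_\infty\leq\Lambda-\max_{\alpha\in J}|\cot(\alpha/2)|.
\end{equation}

\emph{Step 4: exact correction.} Take $(\varphi_m,v_m)$ and $\alpha_m$ as in \eqref{attain}. Let $\chi\in C_0^\infty(|x'|<2)$ equal $1$ for $|x'|\leq1$, and set
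\[
\varphi_m^t=\varphi_m+\chi\,(\omega_{\beta_m}-\omega_{\alpha_m})+\eta^t,\qquad v_m^t=v_m[D_{\varphi_m^t}].
\]
The two perturbations have disjoint supports, on which $\varphi_m=\omega_{\alpha_m}$ for large $m$. The Lipschitz constant of the first tends to zero. So $(\varphi_m^t,v_m^t)$ is admissible for large $m$ and $|t|\leq\tau$, and $\varphi_m^t=\omega_{\beta_m}$ for $|x'|\leq1$.

By Lemma \ref{l:stable}(2), the maps $F$ and $F_m(t)=\mathbf c_m(v_m^t)$ are continuous, and $v_m^{t_m}\to h[D^t]$ locally uniformly whenever $t_m\to t$. Consequently $F_m\to F$ uniformly for $|t|\leq\tau$, and the $v_m^t$ are uniformly bounded on $B(0,1)$. Also $\mathbf c_m(h_m)\to F(0)$. By \eqref{tau}, for large $m$ the map
\[
t\longmapsto t-F_m(t)+\mathbf c_m(h_m)
\]
sends the ball $|t|\leq\tau$ into itself. Brouwer's theorem gives a fixed point $t_m$. Put $\tilde\varphi_m=\varphi_m^{t_m}$ and $\tilde v_m=v_m^{t_m}$.

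In $B(0,1)$, the function $w_m=\tilde v_m-h_m$ is uniformly bounded, harmonic in $W_{\beta_m}$, and zero outside $W_{\beta_m}$. It satisfies $\mathbf c_m(w_m)=0$. Separate variables, using the Dirichlet eigenfunctions of the spherical cross section of $W_{\beta_m}$. The resulting orthogonal expansion of $w_m$ contains only homogeneous terms of degree greater than $K$. Hence the $L^2$ average of $w_m$ over $\partial B(0,r)$ is at most $Cr^K$ for $r\leq1/2$. The pointwise bound follows because $|w_m|$ is subharmonic.
\end{proof}

Lemma \ref{l:control} gives two ways of producing new attainable pairs.

\begin{proposition}\label{p:moves}
\emph{(1)} If $(\theta,h_{k,j}^\theta)$ is attainable for one $\theta\in J$, then it is attainable for all $\theta\in J$.

\emph{(2)} Let $(\theta,h)$ be attainable, where $h\neq0$ is homogeneous of degree $\mu$. If $g\in\mathcal E_\kappa(\theta)$ for some $\kappa<\mu$, then $(\theta,g)$ is attainable, and one can take $\alpha_m=\theta$ in \eqref{attain}.
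\end{proposition}

\begin{proof}
For (1), the set of angles for which the pair is attainable is closed. If it were not open in $J$, it would contain the limit $\theta$ of a sequence of angles $\beta_m$ outside it. Apply Lemma \ref{l:control} with $h_m=h_{k,j}^{\beta_m}$ and $K>k\pi/\theta_1+j$. Fix one $m$ in the subsequence, and let $\mu_m<K$ be the degree of $h_m$. Then $r^{-\mu_m}\tilde v_m(rX)\to h_m(X)$ locally uniformly as $r\to0$. So $(\beta_m,h_m)$ is attainable, a contradiction. As $J$ is connected, (1) follows.

For (2), choose $\kappa<\mu'<\mu$ and put $r_m=1/m$. The functions
\[
h_m(X)=h(X)+r_m^{\mu'}g(X/r_m)
\]
belong to $\mathcal E_\mu(\theta)$ and converge to $h$. Lemma \ref{l:control}, with $\beta_m=\theta$ and $K=\mu$, gives
\[
r_m^{-\mu'}\tilde v_m(r_mX)=g(X)+O\big(r_m^{\mu-\mu'}|X|^\mu\big)\qquad\text{for }|X|\leq m/4.
\]
The dilated graphs agree with $\omega_\theta$ for $|x'|\leq m$, as required.
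\end{proof}

Narrowing the wedge raises the degree of $h_{k,0}^\theta$ much more than widening it lowers the degree of $h_{1,j}^\theta$. This is how we reach arbitrarily high degrees.

\begin{proof}[Proof of Theorem \ref{t:growth}]
By \eqref{param}, the pair $(\omega_{\theta_0},h_{k_0,0}^{\theta_0})$ is admissible. So $(\theta_0,h_{k_0,0}^{\theta_0})$ is attainable, and by Proposition \ref{p:moves}(1) so is $(\pi,h^\pi_{k_0,0})$.

Suppose that $(\pi,h_{k,0}^\pi)$ is attainable for some $k\geq k_0$. The first condition in \eqref{param} persists for $k$, and says that $\pi/\theta_1+k+1<k\pi/\theta_1$. Applying parts (1), (2), (1), (2) of Proposition \ref{p:moves} in turn, we find that
\[
(\theta_1,h_{k,0}^{\theta_1}),\qquad(\theta_1,h_{1,k+1}^{\theta_1}),\qquad(\pi,h_{1,k+1}^\pi),\qquad(\pi,h_{k+1,0}^\pi)
\]
are attainable. The last step is allowed because $h^\pi_{1,k+1}$ has degree $k+2$. By induction, $(\pi,h_{k,0}^\pi)$ is attainable for all $k\geq k_0$.

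Now choose a polynomial $P$ with $\|P-\psi\|_{C^m(|x'|\leq3m)}<\epsilon/2$, and let
\[
g(X)=\mathbf 1_{\{x_n>0\}}\sum_{j\geq0}\frac{(-1)^jx_n^{2j+1}}{(2j+1)!}\,\Delta_{x'}^jP(x').
\]
Then $g\in\mathcal E_\kappa(\pi)$ for some $\kappa$, and $\partial_ng(\cdot,0)=P$. By Proposition \ref{p:moves}(2), there are admissible pairs $(\varphi_i,v_i)$ with $\varphi_i=0$ for $|x'|\leq i$ and $v_i\to g$ locally uniformly. After odd reflection, all derivatives converge locally uniformly as well. Any sufficiently large $i$ gives the required pair.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

We will construct functionals on $H^p(\Omega)$ whose norms are bounded below, but which tend to zero uniformly on atoms. The point is that an atom must be almost orthogonal to the normal derivative of any function that grows more slowly than $|X|^s$ and lies in $\mathcal Z(D_\varphi)$. By Theorem \ref{t:growth}, that normal derivative can be made to look like a fixed bump function.

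\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Step 1: the domain.} Let $s_0=s(p_0)>1$, and take $A<s_0$ and $\Lambda$ as in Theorem \ref{t:growth}. For the last assertion of the theorem, start instead with $\Lambda$, take the corresponding $A$, and require $s(p_0)>A$.

Fix a non-zero $\psi\in C_0^\infty(|x'|<1)$ with $\psi\geq0$. For each $m\geq2$, let $(\varphi_m,v_m)$ be given by Theorem \ref{t:growth} with $\epsilon=e^{-m}$. Since $A<s_0$, there is $R_m\geq10m$ such that
\begin{equation}\label{Rm}
\sup_{B(0,4R_m)}|v_m|\leq R_m^{s_0}/m.
\end{equation}
Truncate $\varphi_m$ from above and below by $\pm\Lambda(20R_m-|x'|)_+$. The result $\bar\varphi_m$ is $\Lambda$-Lipschitz, equals $\varphi_m$ for $|x'|\leq10R_m$, and vanishes for $|x'|\geq20R_m$. Choose $z_m\in\R^{n-1}$ and $\epsilon_m>0$ so that the balls $B(z_m,20\epsilon_mR_m)$ are disjoint subsets of the unit ball and $20\Lambda\epsilon_mR_m\leq1$. Then
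\[
\Phi(x')=\sum_m\epsilon_m\bar\varphi_m\big((x'-z_m)/\epsilon_m\big)
\]
is $\Lambda$-Lipschitz, is bounded by $1$, and vanishes outside the unit ball. Take a bounded smooth domain that coincides with $\{x_n>0\}$ in $B(0,10)$. Replace its part in that ball by $D_\Phi\cap B(0,10)$, and call the result $\Omega$.

Fix $p\leq p_0$, so that $s\geq s_0$, and let $\Omega_m=(\Omega-(z_m,0))/\epsilon_m$. The map $u\mapsto\epsilon_m^{d/p}u((z_m,0)+\epsilon_m\,\cdot)$ is an isometry of $H^p(\Omega)$ onto $H^p(\Omega_m)$, and it preserves \eqref{atom}. In Steps 2 and 3 we work in $\Omega_m$. This domain coincides with $D_{\varphi_m}$ in $B(0,10R_m)$, and with $\{x_n>0\}$ in $B(0,10m)$. The constants in \eqref{adr} are invariant under dilation, so all implicit constants below are independent of $m$.

\emph{Step 2: the functionals.} Fix an integer $j_0$ with $2j_0+1\geq d/p$, and $\xi\in C_0^\infty(-1,1)$ equal to $1$ near $0$. For $f\in C_0^\infty(|x'|<3m)$ define
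\[
\Psi_f=\xi(x_n)\sum_{j=0}^{j_0}\frac{(-1)^jx_n^{2j+1}}{(2j+1)!}\,\Delta_{x'}^jf,\qquad\ell_f(u)=-\int_{\Omega_m}u\,\Delta\Psi_f\,dX.
\]
The Laplacian of the sum telescopes, so $|\Delta\Psi_f|\lesssim\delta^{2j_0+1}\|f\|_{C^{2j_0+2}}$. From \eqref{point} and Proposition \ref{p:green} we get
\begin{equation}\label{ell}
|\ell_f(u)|\lesssim m^d\|f\|_{C^{2j_0+2}}\|u\|_{H^p},\qquad\ell_f(u_a)=\int a(x',0)f(x')\,dx'
\end{equation}
for $u\in H^p(\Omega_m)$ and $a\in L^2(\sigma)$.

The function $t\mapsto\int\psi(x')\Gamma(x',t)\,dx'$ is real analytic for $t>0$, is not zero, and vanishes at infinity. So infinitely many of its derivatives at $t=1$ are non-zero. Choose one of order $k>s$, and let $u^*(X)=\partial_n^k\Gamma(x',x_n+1)$. Its pole is at distance $1$ from $\Omega_m$, so $\|u^*\|_{H^p}\lesssim1$ by \eqref{pole}. By \eqref{ell}, $\ell_\psi(u^*)$ is a non-zero number independent of $m$. Therefore
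\begin{equation}\label{lower}
\|\ell_\psi\|_{H^p(\Omega_m)^*}\gtrsim1.
\end{equation}

\emph{Step 3: their values on atoms.} Let $m\geq2j_0+2$. We claim that every $p$-atom $a$ on $\partial\Omega_m$ satisfies
\begin{equation}\label{upper}
|\ell_\psi(u_a)|\lesssim\kappa_m,\qquad\text{where }\kappa_m=m^{d-d/p}+m^{-1}+m^de^{-m}.
\end{equation}

Suppose first that $\supp a$ is not contained in $\overline{B(0,m)}$. If it misses $B(0,1)$, then $\ell_\psi(u_a)=0$. If it meets $B(0,1)$, then the radius in \eqref{atom} satisfies $2r\geq m-1$, and so $|\ell_\psi(u_a)|\lesssim\|a\|_{L^1}\lesssim m^{d-d/p}$.

Suppose now that $\supp a\subset\overline{B(0,m)}$, and write $R=R_m$. The function $u_a$ vanishes continuously on $\partial\Omega_m\setminus\overline{B(0,m)}$. Hence $|u_a|$, extended by zero, is subharmonic outside $\overline{B(0,m)}$. By \eqref{submean} and \eqref{solid},
\[
|u_a(X)|\lesssim R^{-d/p}\qquad\text{for }R\leq|X|\leq2R.
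\]
Let $\zeta\in C_0^\infty(B(0,2R))$ equal $1$ on $B(0,R)$, with $|\nabla^j\zeta|\lesssim R^{-j}$. Then $\zeta v_m\in W_0^{1,2}(\Omega_m)$. Its Laplacian $2\nabla\zeta\cdot\nabla v_m+v_m\Delta\zeta$ is supported in $R\leq|X|\leq2R$. By Caccioppoli's inequality it belongs to $L^2$, and its $L^1$ norm is $\lesssim R^{n-2}\sup_{B(0,4R)}|v_m|$. Proposition \ref{p:green} and \eqref{Rm} give
\[
\Big|\int a\,\partial_nv_m\,d\sigma\Big|=\Big|\int_{\Omega_m}u_a\,\Delta(\zeta v_m)\,dX\Big|\lesssim R^{-s}\sup_{B(0,4R)}|v_m|\leq\frac1m.
\]
Let $\chi\in C_0^\infty(|x'|<2)$ equal $1$ for $|x'|\leq1$, and put
\[
f(x')=\chi(x'/m)\big(\psi(x')-\partial_nv_m(x',0)\big).
\]
Then $\|f\|_{C^{2j_0+2}}\lesssim e^{-m}$. By \eqref{ell},
\[
|\ell_\psi(u_a)|\leq\Big|\int a\,\partial_nv_m\,d\sigma\Big|+|\ell_f(u_a)|\lesssim m^{-1}+m^de^{-m}.
\]
This proves \eqref{upper}.

\emph{Step 4: conclusion.} Transfer $\ell_\psi$ from $\Omega_m$ to a continuous functional $\ell_m$ on $H^p(\Omega)$. Since $p<1$, we have $\kappa_m\to0$. So by \eqref{lower}, the norms of the functionals $\ell_m/\kappa_m$ are unbounded. The Banach-Steinhaus theorem holds in the complete quasi-normed space $H^p(\Omega)$, and it provides $u\in H^p(\Omega)$ with
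\begin{equation}\label{blow}
\limsup_{m\to\infty}|\ell_m(u)|/\kappa_m=\infty.
\end{equation}
Suppose that $u$ had a representation \eqref{rep}. By \eqref{point}, its partial sums would be dominated by $C\delta^{-d/p}\sum_j|\lambda_j|$. We could then apply $\ell_m$ term by term, by dominated convergence. Now \eqref{upper} would give $|\ell_m(u)|\lesssim\kappa_m\sum_j|\lambda_j|$ for all large $m$, contradicting \eqref{blow}.
\end{proof}

\end{document}
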